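\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{assS}{Assumption (S)}
\newtheorem*{assX}{Assumption (X)}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
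\newcommand{\DD}{\mathrm D}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Optimal strong approximation of the stochastic\\ heat equation with multiplicative noise\\ from linear measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the stochastic heat equation with multiplicative space-time white noise can be solved at a fixed time from $N$ linear functionals of the noise. For point values and spatial averages, the minimal root mean squared error multiplied by $N^{1/6}$ converges to an explicit constant. We find this constant for functionals fixed in advance, chosen adaptively, and chosen adaptively with random stopping. It is positive unless the noise is additive or absent. Thus the order barrier $1/6$, found by Davie and Gaines for a linear coefficient and fixed functionals, holds for general $C^1$ Lipschitz coefficients and survives adaptation. All asymptotically optimal adaptive methods obey the same stable central limit theorem. The proofs freeze the coefficients locally in the Malliavin derivative, which reduces the problem to a Gaussian quadratic form with random weights.
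\end{abstract}

\section{Introduction}

We study the strong approximation of the stochastic heat equation
\begin{equation}\label{eq:SPDE}
\begin{cases}
dX(t)=\theta\Delta X(t)\,dt+\sigma(X(t))\,dW(t),\quad 0<t\le T,\\
X(0)=X_0,\qquad X(t)|_{\partial\Lambda}=0,
\end{cases}
\end{equation}
on $\Lambda=(0,1)$, where $\theta>0$ and $dW/dt$ is space-time white noise. A numerical method draws only finitely many numbers from the noise, and usually these are linear functionals $W(g)=\int g\,dW$. We ask for the smallest error at time $T$ that is achievable with $N$ of them.

Finite differences with mesh $h$ in space and of order $h^2$ in time use $N\asymp h^{-3}$ integrals of the noise over rectangles. Their error is of order $N^{-1/6}$ \cite{Gy}. Davie and Gaines \cite{DG} investigated whether other functionals give a better rate. For additive noise they do, see also \cite{JK,MRW}. For $\sigma(u)=u$ and functionals fixed in advance, it is shown in \cite{DG} that they do not. The lower bounds of \cite{MR} allow general coefficients and evaluations of the Fourier coordinates of $W$. They concern the error integrated over time, whose order is dictated by the roughness of the paths and is the same for additive noise. More recently, limit laws in the spirit of \cite{JP} have been derived for the errors of particular SPDE schemes, e.g.\ in \cite{HJW,CJLS}. These give no bound for competing methods.

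To our knowledge it has remained open whether the barrier $N^{-1/6}$ at a fixed time holds for nonlinear $\sigma$, and whether it can be broken by choosing the functionals adaptively. The second question is open even for $\sigma(u)=u$. It concerns standard methods, because Galerkin and exponential Euler schemes integrate the noise against functions that depend on the current approximation.

We answer both questions and find the exact asymptotics. Let $F$ be a point value or a spatial average of $X(T)$, and put $w(t,y)=\sigma'(X(t,y))\DD_{t,y}F$ with the Malliavin derivative $\DD$. The minimal mean squared error over all adaptive methods is
\[
\Big(\frac{8}{3\pi^8\theta^2N}\Big)^{1/3}\Big(\E\big[\|w_+\|_{L^{3/2}}^2+\|w_-\|_{L^{3/2}}^2\big]+o(1)\Big).
\]
Similar formulas hold for fixed functionals and for a random number of functionals. This division into classes of methods follows M\"uller-Gronbach \cite{MG}, who obtained exact constants for scalar SDEs and point evaluations of Brownian motion.

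Our approach comes from the work of Jan\'ak and Rei\ss\ \cite{JR} on estimating $\theta$. They freeze the multiplicative coefficient step by step on small scales, so that a quadratic statistic turns into its additive-noise counterpart with a random weight. Localisation then produces a stable mixed normal limit. We apply this idea to the field $\DD F$. Its increments depend on the future of the noise as well as on the past, so the freezing has to be done in both directions of time. The part involving the past is the known local linearisation of $X$, see \cite{PT,FKM,HP,DNP}. The outcome resembles a controlled expansion in the sense of \cite{Gu}, and it shows that the unresolved part of $F$ is a weighted Gaussian quadratic form. That quadratic forms obstruct strong approximation is an insight of \cite{CC}, see also \cite{DG,Di}.

Section \ref{sec:model} describes the setting and Section \ref{sec:main} contains the results. The quadratic expansion is proved in Section \ref{sec:proofs}. The passage from this expansion to minimal errors does not involve the equation and is carried out separately in Section \ref{sec:general}.

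\section{The model}\label{sec:model}

\subsection{Notations}

Let $D=(0,T)\times\Lambda$. For points $z=(t,y)$ and $\eta=(s,u)$ put $\rho(z,\eta)=|t-s|^{1/2}+|y-u|$. The norm and scalar product of $L^2(D)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, while $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. For a square-integrable $F$ with values in a separable Hilbert space and a $\sigma$-algebra $\sA$ let
\[
d(F,\sA)=\|F-\E[F\,|\,\sA]\|_2 .
\]
Constants hidden in $\lesssim$ may depend on the data of the equation and on the order $p$ of a moment. Further dependencies are shown by subscripts, as in $C_\eps$.

We regard $W$ as an isonormal process on $L^2(D)$ with augmented natural filtration $(\sF_t)$. Let $\cP_n$ be the partition of $D$ into $8^n$ \emph{cells} of size $T4^{-n}\times2^{-n}$. We write $\Pi_n$ for averaging over these cells and $\Pi_n^\perp=I-\Pi_n$. The $\sigma$-algebras $\sC_n$ generated by $W(\one_B)$, $B\in\cP_n$, increase to $\sF_T$ up to null sets.

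\subsection{The stochastic heat equation}

The following assumptions are in force throughout. No ellipticity is needed.

\begin{assS}
The function $\sigma:\R\to\R$ has a bounded continuous derivative.
\end{assS}

\begin{assX}
$X_0$ is deterministic, Lipschitz on $[0,1]$ and zero on $\partial\Lambda$.
\end{assX}

With $\varphi_k=\sqrt2\sin(\pi k\,\cdot)$ the Green function is
\[
G(z,\eta)=\one(s<t)\sum_{k\ge1}e^{-\theta\pi^2k^2(t-s)}\varphi_k(y)\varphi_k(u).
\]
The deterministic heat flow $X^0$ started from $X_0$ is Lipschitz with respect to $\rho$. By standard theory \cite{Wa} there is a unique continuous adapted solution of
\[
X(z)=X^0(z)+\int G(z,\eta)\sigma(X(\eta))\,W(d\eta),
\]
and $\|X(z)\|_p\lesssim1$, $\|X(z)-X(\eta)\|_p\lesssim\rho(z,\eta)^{1/2}$ for all $p\ge2$. By \cite[Section 2.4.2]{Nu}, $X(\zeta)$ belongs to the Malliavin space $\mathbb D^{1,2}$ and $\DD_zX(\zeta)=J(\zeta,z)\sigma(X(z))$ for almost all $z$. Here $J(\cdot,z)$ vanishes up to time $t$ and solves
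\begin{equation}\label{eq:J}
J(\zeta,z)=G(\zeta,z)+\int G(\zeta,\eta)\sigma'(X(\eta))J(\eta,z)\,W(d\eta).
\end{equation}

The target $F$ is either the profile $X(T)\in L^2(\Lambda)$ or the real number
\[
F_\mu=\int_\Lambda X(T,x)\,\mu(dx),
\]
where $\mu\neq0$ is a finite signed measure on $\Lambda$. Point values and local averages are of this form. The \emph{weight} of $F$ is the random field
\begin{equation}\label{eq:w}
w(z)=\sigma'(X(z))\,\DD_zF,\qquad z\in D.
\end{equation}
For the profile it takes values in $L^2(\Lambda)$, and $|w(z)|$ denotes the norm there.

\subsection{The sampling scheme}

For a random element $g$ of $L^2(D)$ put $W(g)=\sum_l\langle g,f_l\rangle W(f_l)$, where $(f_l)$ is an orthonormal basis. In the situation of the next definition the series converges in probability and does not depend on the basis, see Lemma \ref{lem:cond}.

\begin{definition}
A \emph{design} is a sequence $g_1,g_2,\dots$ of random elements of $L^2(D)$ such that $g_1$ is deterministic and $g_{i+1}$ is measurable with respect to the $\sigma$-algebra $\sA_i$ generated by $W(g_1),\dots,W(g_i)$. The minimal errors are
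\begin{align*}
e_N^{\rm fix}(F)&=\inf\{d(F,\sA_N):\text{deterministic designs}\},\\
e_N^{\rm ad}(F)&=\inf\{d(F,\sA_N):\text{all designs}\},\\
e_N^{\rm seq}(F)&=\inf\{d(F,\sA_\nu):\text{all designs and $(\sA_i)$-stopping times with }\E\nu\le N\}.
\end{align*}
\end{definition}

A design need not proceed forward in time, and its observations may be processed by any measurable map. The lower bounds therefore apply to finite difference, finite element and spectral schemes with arbitrary adaptive refinement, provided they sample linear functionals. Sampling of iterated integrals is outside the model. Only functionals are counted, and we make no claim about the arithmetic cost of the methods that attain the optimal constants.

\section{Approximation methods and main results}\label{sec:main}

\subsection{Fixed designs}

The results are governed by the symbol and the constant
\begin{equation}\label{eq:psi}
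\psi(\omega,k)=2\operatorname{Re}\frac1{i\omega+\theta k^2}=\frac{2\theta k^2}{\omega^2+\theta^2k^4},\qquad
c_\theta=\Big(\frac8{3\pi^8\theta^2}\Big)^{1/6}.
\end{equation}
Informally, a normalised wave $e$ of high frequency $(\omega,k)$, localised near $z$, contributes $\frac12w(z)\psi(\omega,k)(W(e)^2-1)$ to $F$. Proposition \ref{prop:quad} makes this precise. A fixed design should thus observe the waves for which $\|w(z)\|_2\,\psi(\omega,k)$ is largest.

\begin{theorem}\label{thm:fix}
For $F=F_\mu$ and for $F=X(T)$,
\[
\lim_{N\to\infty}N^{1/6}e_N^{\rm fix}(F)=c_\theta\Big(\int_D\big(\E|w(z)|^2\big)^{3/4}dz\Big)^{2/3}.
\]
\end{theorem}

All results of this section are proved in Section \ref{sec:mainproofs}.

\subsection{Adaptive and sequential designs}

An adaptive design gains in two ways. First, it can learn $w$ from a small fraction of its budget. Second, it can pair waves whose weights have opposite signs. Indeed, $a^2-b^2$ becomes linear once $a-b$ has been observed, and all linear terms together cost one more functional. This leads to the quantity
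\[
S(w)=c_\theta\big(\|w_+\|_{L^{3/2}(D)}^2+\|w_-\|_{L^{3/2}(D)}^2\big)^{1/2}
\]
for real-valued $w$, where $w_\pm=\max(\pm w,0)$. A stopping rule can in addition spend more functionals when $S(w)$ is large. No further gain is possible.

\begin{theorem}\label{thm:ad}
For $F=F_\mu$,
\[
\lim_{N\to\infty}N^{1/6}e_N^{\rm ad}(F)=\|S(w)\|_2,\qquad
\lim_{N\to\infty}N^{1/6}e_N^{\rm seq}(F)=\|S(w)\|_{3/2}.
\]
\end{theorem}

If $\sigma$ is constant, then one functional determines $F_\mu$. If $\sigma$ vanishes on the range of $X_0$, then $X=X^0$ is deterministic. In every other case the barrier holds.

\begin{corollary}\label{cor:barrier}
Suppose that $\sigma$ is not constant and that $\sigma\circ X_0\not\equiv0$. Then all limits in Theorems \ref{thm:fix} and \ref{thm:ad} are positive. For every $F_\mu$ and for $F=X(T)$ there are $c,C>0$ such that for large $N$
\[
cN^{-1/6}\le e_N^{\rm seq}(F)\le e_N^{\rm ad}(F)\le e_N^{\rm fix}(F)\le CN^{-1/6}.
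\]
\end{corollary}

\begin{remark}
If $w_+$ and $w_-$ have the same $L^{3/2}$-norm, then $S(w)=2^{-1/6}c_\theta\|w\|_{L^{3/2}(D)}$, so pairing halves the number of functionals. For the whole profile and adaptive designs we determine the order, but not the constant.
\end{remark}

\subsection{Error distribution and confidence intervals}

The lower bound is not caused by rare events, and optimality determines the limit law of the error. Let $\cN\sim N(0,1)$ be independent of $\sF_T$.

\begin{theorem}\label{thm:clt}
Let $F=F_\mu$. For each $N$ let $\hat F_N$ be $\sA_N$-measurable for some design, which may depend on $N$.
\begin{itemize}
\item[(i)] For every $a\ge0$,
\[
\limsup_{N\to\infty}\PP\big(N^{1/6}|F-\hat F_N|\le a\big)\le\PP\big(S(w)|\cN|\le a\big).
\]
\item[(ii)] If $N^{1/6}\|F-\hat F_N\|_2\to\|S(w)\|_2$, then $N^{1/6}(F-\hat F_N)\xrightarrow{stably}S(w)\,\cN$.
\end{itemize}
\end{theorem}

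Choose $l_N\to\infty$ with $8^{l_N}=o(N)$. Then $\hat S_N=\E[S(w)\,|\,\sC_{l_N}]$ costs $o(N)$ functionals and tends to $S(w)$ by martingale convergence. Let $q_{1-\alpha/2}$ be the standard normal quantile. In case (ii), stable convergence shows that the interval with end points $\hat F_N\pm N^{-1/6}\hat S_Nq_{1-\alpha/2}$ has asymptotic coverage $1-\alpha$ for $F$, conditionally on $\{S(w)>0\}$.

\section{Proofs}\label{sec:proofs}

In this section $h=2^{-n}$, and $(z,z')$ always denotes a pair of points in a common cell of $\cP_n$, so that $\rho(z,z')\lesssim h$. We write $\delta f=f(z)-f(z')$ and
\[
\gamma_n(dz,dz')=\sum_{B\in\cP_n}|B|^{-1}\one_B(z)\one_B(z')\,dz\,dz'.
\]
Both marginals of $\gamma_n$ are Lebesgue measure, and $\Pi_n^\perp f(z)$ is the average of $\delta f$ over $z'$. We use the Gaussian fields
\[
Z(z)=W(G(z,\cdot)),\qquad Z^*(z)=W(G(\cdot,z)),\qquad Y=Z+Z^*.
\]

\subsection{Fundamental estimates}

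\begin{lemma}\label{lem:G}
The Green function has the following properties.
\begin{itemize}
\item[(i)] $\|G(z,\cdot)-G(\eta,\cdot)\|^2+\|G(\cdot,z)-G(\cdot,\eta)\|^2\lesssim\rho(z,\eta)$.
\item[(ii)] For $\eps>0$, large $n$ and $\rho(z,\eta)>\eps$,
\[
|G(z,\eta)-G(z',\eta)|+|G(\eta,z)-G(\eta,z')|\le C_\eps h.
\]
\item[(iii)] $\sup_{\eta\in\bar D}\int|G(\eta,z)-G(\eta,z')|^2\,d\gamma_n\lesssim h$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). By the eigenfunction expansion both terms are at most a multiple of $\sum_kk^{-2}(1\wedge k\rho)^2\lesssim\rho$.

(ii). By the method of images, $G$ has bounded derivatives outside any neighbourhood of the diagonal of $\bar D\times\bar D$.

(iii). The cells that meet the time interval $(s-Th^2,s)$ contribute at most a multiple of $\int_0^{2Th^2}r^{-1/2}dr\lesssim h$, and later cells contribute nothing. At time lag $r$, the squared $L^2(\Lambda)$-norms of $\partial_yG(\eta,\cdot)$ and $\partial_tG(\eta,\cdot)$ are $O(r^{-3/2})$ and $O(r^{-5/2})$. The Poincar\'e inequality on rectangles therefore bounds the contribution of the earlier cells by a multiple of $\int_{Th^2}^\infty(h^2r^{-3/2}+h^4r^{-5/2})\,dr\lesssim h$.
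\end{proof}

For predictable random fields $f$ define
\[
\cL f(z)=\int G(z,\eta)\sigma'(X(\eta))f(\eta)\,W(d\eta),\qquad\cR=\sum_{j\ge1}\cL^j,
\]
and put $\Gamma(z,\eta)=(t-s)^{-1/2}G(z,\eta)$, which is zero for $s\ge t$.

\begin{lemma}\label{lem:R}
For $p\ge2$, whenever the right-hand side is finite,
\[
\|\cL f(z)\|_p^2+\|\cR f(z)\|_p^2\lesssim\int\Gamma(z,\eta)\|f(\eta)\|_p^2\,d\eta.
\]
Moreover, $J(\cdot,z)=G(\cdot,z)+\cR[G(\cdot,z)]$ and $\|J(\zeta,z)\|_p^2\lesssim\Gamma(\zeta,z)$.
\end{lemma}

\begin{proof}
Since $G^2\lesssim\Gamma$, the bound for $\cL$ follows from the Burkholder and Minkowski inequalities. By the semigroup property, the $j$-fold composition of $\Gamma$ equals $a_j(t-s)^{(j-1)/2}\Gamma$, where $a_1=1$ and $a_{j+1}/a_j=\int_0^1r^{j/2-1}(1-r)^{-1/2}dr\to0$. So the bounds for $\|\cL^jf(z)\|_p$ are summable. The claims on $J$ follow by iterating \eqref{eq:J}.
\end{proof}

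The next lemma is the basic freezing step. It is modelled on the localisation argument of \cite{JR}.

\begin{lemma}\label{lem:freeze}
Let $p\ge2$ and $\phi\in\{\sigma,\sigma'\}$. Let $f$ be $G(z,\cdot)-G(z',\cdot)$ or $G(\cdot,z)-G(\cdot,z')$. Then, uniformly in $(z,z')$,
\begin{align}
\Big\|\int f\phi(X)\,dW-\phi(X(z))W(f)\Big\|_p&=o(h^{1/2}),\label{eq:freeze1}\\
\|\delta\sigma(X)-(\sigma\sigma')(X(z))\,\delta Z\|_p&=o(h^{1/2}).\label{eq:freeze2}
\end{align}
\end{lemma}

\begin{proof}
Let $f_0$ be $f$ restricted to $\{\eta:\rho(z,\eta)\le\eps\}$. By Lemma \ref{lem:G}(ii), replacing $f$ by $f_0$ costs at most $C_\eps h$. The point $z_-=((t-\eps^2)\vee0,y)$ precedes the support of $f_0$ in time. The remaining difference is therefore
\[
\int f_0\big(\phi(X)-\phi(X(z_-))\big)\,dW+\big(\phi(X(z_-))-\phi(X(z))\big)W(f_0).
\]
By Lemma \ref{lem:G}(i), its $L^p$-norm is at most a multiple of
\[
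h^{1/2}\sup_{\rho(\eta,\eta')\le2\eps}\|\phi(X(\eta))-\phi(X(\eta'))\|_{2p}.
\]
The supremum vanishes as $\eps\to0$, because $\phi(X(\cdot))$ is continuous from $\bar D$ to $L^{2p}(\Omega)$. This proves \eqref{eq:freeze1}.

Since $\delta X^0=O(h)$, we obtain $\|\delta X-\sigma(X(z))\delta Z\|_p=o(h^{1/2})$. Finally,
\[
\delta\sigma(X)-\sigma'(X(z))\delta X=\delta X\int_0^1\big(\sigma'(X(z)-r\,\delta X)-\sigma'(X(z))\big)\,dr.
\]
The integral is bounded and, by path continuity, tends to zero almost surely, uniformly in $(z,z')$. H\"older's inequality gives \eqref{eq:freeze2}.
\end{proof}

We now introduce the local waves. For $B\in\cP_m$ let $L_B$ be the lattice $(2\pi4^m/T)\mathbb Z\times2\pi2^m\mathbb Z$ without the origin. To each pair $\pm(\omega,k)\in L_B$ assign the two functions $(2/|B|)^{1/2}\cos(\omega t+ky)\one_B$ and $(2/|B|)^{1/2}\sin(\omega t+ky)\one_B$. This gives an orthonormal system $(e_{B,j})_{B\in\cP_m,j\in L_B}$, which is orthogonal to all $\one_B$, $B\in\cP_m$. Define
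\[
\xi_B=\frac12\sum_{j\in L_B}\psi(j)\big(W(e_{B,j})^2-1\big),\qquad
Y_B=\DD\xi_B=\sum_{j\in L_B}\psi(j)W(e_{B,j})e_{B,j}.
\]

\begin{lemma}\label{lem:YB}
These series converge in mean square. For $n\ge m$ and $z\in B\in\cP_m$ we have $\|\Pi_n^\perp Y(z)\|_4^2+\|\Pi_n^\perp Y_B(z)\|_4^2\lesssim h$. For fixed $B$,
\[
\int_B\|\Pi_n^\perp(Y-Y_B)(z)\|_4^2\,dz=o(h).
\]
\end{lemma}

\begin{proof}
A shell $R\le|\omega|^{1/2}+|k|<2R$ meets $L_B$ only if $R\gtrsim2^m$, and then it contains $O(|B|R^3)$ lattice points. On the shell $\psi\le2|i\omega+\theta k^2|^{-1}\lesssim R^{-2}$. Summation over dyadic $R$ proves the convergence and gives
\[
\E|\delta Y_B|^2\lesssim\sum_RR^{-1}(1\wedge Rh)^2\lesssim h.
\]
Lemma \ref{lem:G}(i) gives the same bound for $Y$. The fields are Gaussian, so the bounds carry over to $L^4(\Omega)$.

Write $Y_B=Z_B+Z_B^*$, where the summands have the Fourier multipliers $(\pm i\omega+\theta k^2)^{-1}$ on $L_B$. In the interior of $B$, in the sense of distributions,
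\[
(\partial_t-\theta\partial_y^2)(Z-Z_B)=(-\partial_t-\theta\partial_y^2)(Z^*-Z_B^*)=W(\one_B)/|B|.
\]
By interior regularity for the heat equation, both differences are Lipschitz on compact subsets of the interior. Their Lipschitz constants are controlled by their $L^2(B)$-norms and by $|W(\one_B)|$, and so they are square integrable. Hence $\|\Pi_n^\perp(Y-Y_B)(z)\|_4^2=O(h^2)$ for almost every $z\in B$. Dominated convergence completes the proof.
\end{proof}

\subsection{Localisation of the Malliavin derivative}

For $x\in\Lambda$ let $\zeta=(T,x)$, and let $w_x(z)=(\sigma\sigma')(X(z))J(\zeta,z)$ be the weight of $X(\zeta)$.

\begin{proposition}\label{prop:loc}
We have $\sup_x\E\|\Pi_n^\perp\DD X(\zeta)\|^2\lesssim h$. For every $x\in\Lambda$,
\[
\E\big\|\Pi_n^\perp\DD X(\zeta)-\sigma(X(\zeta))\Pi_n^\perp G(\zeta,\cdot)-w_x\,\Pi_n^\perp Y\big\|^2=o(h).
\]
\end{proposition}

\begin{proof}
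Put $f=G(\cdot,z)-G(\cdot,z')$. Then $\delta Z^*=W(f)$ and
\[
\delta J:=J(\zeta,z)-J(\zeta,z')=f(\zeta)+\cR f(\zeta).
\]
If $t>T-\eps$, then $f$ vanishes before time $T-\eps-Th^2$. Lemmas \ref{lem:R} and \ref{lem:G}(iii) yield
\begin{equation}\label{eq:terminal}
\int_{t>T-\eps}\|\cR f(\zeta)\|_p^2\,d\gamma_n\lesssim h\int_{s>T-\eps-Th^2}\Gamma(\zeta,\eta)\,d\eta\lesssim h(\eps+h^2)^{1/2}.
\end{equation}
In particular, $\int\|\delta J\|_p^2\,d\gamma_n\lesssim h$. The first claim now follows from
\[
\delta(\DD X(\zeta))=\sigma(X(z))\,\delta J+J(\zeta,z')\,\delta\sigma(X)
\]
and $\int\|J(\zeta,z')\|_p^2\,d\gamma_n\lesssim1$.

The same identity shows that $\delta(\DD X(\zeta))-\sigma(X(\zeta))f(\zeta)-w_x(z)\delta Y$ is the sum of
\begin{align*}
E_1&=\big(\sigma(X(z))-\sigma(X(\zeta))\big)f(\zeta),\\
E_2&=J(\zeta,z')\big(\delta\sigma(X)-(\sigma\sigma')(X(z))\delta Z\big)-(\sigma\sigma')(X(z))\,\delta Z\,\delta J,\\
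E_3&=\sigma(X(z))\big(\cR f(\zeta)-\sigma'(X(z))W(f)J(\zeta,z)\big).
\end{align*}
By Jensen's inequality it suffices to prove $\int\E E_i^2\,d\gamma_n=o(h)$ for each $i$.

\emph{The term $E_1$.} By Lemma \ref{lem:G}(iii), the region $\rho(z,\zeta)\le\eps$ contributes $O(\eps h)$. By Lemma \ref{lem:G}(ii), its complement contributes at most $C_\eps h^2$. Let $n\to\infty$ and then $\eps\to0$.

\emph{The term $E_2$.} By H\"older's inequality and \eqref{eq:freeze2}, the first summand contributes $o(h)$. The second contributes $O(h^2)$.

\emph{The term $E_3$.} Fix $\eps_0\in(0,1)$. By \eqref{eq:terminal} and Lemma \ref{lem:R}, the region $t>T-3\eps_0$ contributes $O(h(\eps_0+h^2)^{1/2})$. Since $\eps_0$ is arbitrary, it remains to show that
\begin{equation}\label{eq:backward}
\|\cR f(\zeta)-\sigma'(X(z))W(f)J(\zeta,z)\|_4=o(h^{1/2})
\end{equation}
uniformly over $t\le T-3\eps_0$. In this region $\|J(\zeta,z)\|_p\le C_{\eps_0}$.

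For $\eps^2\le\eps_0$ let $O=\{\eta:\rho(z,\eta)\le\eps\}$ and $f_0=f\one_O$. The variable $\chi=\int f_0\sigma'(X)\,dW$ is $\sF_{t+\eps^2}$-measurable and satisfies $\|\chi\|_p\lesssim h^{1/2}$. By Lemmas \ref{lem:G}(ii) and \ref{lem:R} and by \eqref{eq:freeze1}, the difference in \eqref{eq:backward} equals $\cR f_0(\zeta)-\chi J(\zeta,z)$ up to $o(h^{1/2})$ in $L^4(\Omega)$, for fixed $\eps$.

Let $G^+$ be the function $G(\cdot,z)$, set to zero up to time $t+\eps^2$, and let $A_\eta=G(\cdot,\eta)-G^+$. The field $g=\cL f_0-\chi G^+$ is predictable and
\[
g(\eta')=\int A_\eta(\eta')f_0(\eta)\sigma'(X(\eta))\,W(d\eta).
\]
As $\chi$ is known at time $t+\eps^2$, we have $\cR(\chi G^+)=\chi\,\cR G^+$. Together with $\cR=\cL+\cR\cL$ this gives
\[
\cR f_0(\zeta)-\chi J(\zeta,z)=g(\zeta)+\cR g(\zeta)-\chi\,\cR A_z(\zeta).
\]
Burkholder's inequality yields $\|g(\eta')\|_p^2\lesssim\int A_\eta(\eta')^2f_0(\eta)^2d\eta$. From Lemma \ref{lem:R} and $\|f_0\|^2\lesssim h$ we infer
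\[
\|\cR f_0(\zeta)-\chi J(\zeta,z)\|_4^2\lesssim h\sup_{\eta\in O}\Big(A_\eta(\zeta)^2+\int\Gamma(\zeta,\eta')A_\eta(\eta')^2\,d\eta'\Big).
\]
After time $T-\eps_0$ the time lag to $O$ is at least $\eps_0$, so $|A_\eta|\le C_{\eps_0}\eps$ there. Before that time $\Gamma(\zeta,\cdot)\le C_{\eps_0}$, and Lemma \ref{lem:G}(i) gives $\|A_\eta\|^2\lesssim\eps+\int_0^{\eps^2}r^{-1/2}dr\lesssim\eps$. The supremum is thus at most $C_{\eps_0}\eps$. Letting $n\to\infty$ and then $\eps\to0$ proves \eqref{eq:backward}.
\end{proof}

\subsection{The quadratic expansion}

\begin{definition}\label{def:quad}
Let $\cH$ be a separable Hilbert space, and let $F\in L^2(\Omega;\cH)$ and $w\in L^2(\Omega\times D;\cH)$ be $\sF_T$-measurable in $\omega$. Put
\[
v^m=\E[\Pi_mw\,|\,\sC_m]=\sum_{B\in\cP_m}v_B\one_B,\qquad q_m=\sum_{B\in\cP_m}v_B\,\xi_B.
\]
We call $F$ \emph{locally quadratic with weight $w$} if there are subspaces $V_n\subseteq L^2(D)$ with $\dim V_n\le2\cdot8^n$, containing all $\one_B$, $B\in\cP_n$, such that
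\[
r_m:=\limsup_{n\to\infty}2^{n/2}d(F-q_m,\sG_n)\longrightarrow0\quad\text{as }m\to\infty.
\]
Here $\sG_n$ is generated by $W(g)$, $g\in V_n$.
\end{definition}

The coefficients $v_B$ are independent of the family $(W(e_{B,j}))_{B\in\cP_m,j\in L_B}$, so $q_m$ is square integrable. Also, $v^m\to w$ in $L^2(\Omega\times D;\cH)$.

\begin{proposition}\label{prop:quad}
$F_\mu$ and $X(T)$ are locally quadratic with the weight \eqref{eq:w}.
\end{proposition}

\begin{proof}
We have $Z(\zeta)=\sum_k\varphi_k(x)W(b_k)$ with the orthogonal functions $b_k(t,y)=e^{-\theta\pi^2k^2(T-t)}\varphi_k(y)$, and $\|b_k\|^2\lesssim k^{-2}$. Let $V_n$ be spanned by the cell indicators and by $b_1,\dots,b_{4^n}$. Then $d(Z(\zeta),\sG_n)\lesssim h$.

Consider first $F=X(\zeta)$, with associated $v_x^m$ and $q_{m,x}$. Let $\|\cdot\|_*$ be the norm of $L^2(D;L^4(\Omega))$. Lemma \ref{lem:R} gives $\sup_x\|w_x\|_*<\infty$. The maps $w\mapsto v^m$ are contractions for this norm and converge to the identity on elementary tensors. Hence $\|w_x-v_x^m\|_*\to0$.

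The Gaussian Poincar\'e inequality, applied in the unobserved directions, states that
\[
\Var(\Phi\,|\,\sC_n)\le\E\big[\|\Pi_n^\perp\DD\Phi\|^2\,\big|\,\sC_n\big],\qquad\Phi\in\mathbb D^{1,2}.
\]
For finitely many $\Phi$ this is an inequality between conditional covariance matrices. It therefore extends to linear combinations with $\sC_n$-measurable coefficients, which are not differentiated. For a bounded $\sC_l$-measurable $a$ and $n\ge l\vee m$ we obtain
\begin{multline}\label{eq:poincare}
d\big(X(\zeta)-aZ(\zeta)-q_{m,x},\sC_n\big)^2\\
\le\E\Big\|\Pi_n^\perp\DD X(\zeta)-a\,\Pi_n^\perp G(\zeta,\cdot)-\sum_Bv_B\,\Pi_n^\perp Y_B\Big\|^2.
\end{multline}
By Proposition \ref{prop:loc} and Lemma \ref{lem:YB}, the function inside the norm equals
\[
(\sigma(X(\zeta))-a)\,\Pi_n^\perp G(\zeta,\cdot)+(w_x-v_x^m)\,\Pi_n^\perp Y
\]
up to $o(h^{1/2})$ in $L^2(\Omega\times D)$. Put $d_{m,n}(x)=2^{n/2}d(X(\zeta)-q_{m,x},\sG_n)$. Using $d(aZ(\zeta),\sG_n)=O(h)$ and Lemmas \ref{lem:G}(iii) and \ref{lem:YB}, we find
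\[
\limsup_{n\to\infty}d_{m,n}(x)\lesssim\|\sigma(X(\zeta))-a\|_2+\|w_x-v_x^m\|_*.
\]
The first term is arbitrarily small for suitable $l$ and $a$. Thus $\lim_m\limsup_nd_{m,n}(x)=0$ for every $x$. The choice $a=0$ in \eqref{eq:poincare} shows that $d_{m,n}(x)$ is bounded uniformly in $x$ and $n\ge m$.

The construction of $q_m$ is linear in $w$. Therefore $2^{n/2}d(F-q_m,\sG_n)$ is at most $\int d_{m,n}\,d|\mu|$ for $F=F_\mu$, and it equals $\|d_{m,n}\|_{L^2(\Lambda)}$ for $F=X(T)$. The reverse Fatou lemma and bounded convergence finish the proof.
\end{proof}

\subsection{Proof of the main theorems}\label{sec:mainproofs}

Theorems \ref{thm:fix}, \ref{thm:ad} and \ref{thm:clt} follow from Proposition \ref{prop:quad} together with Theorems \ref{thm:general} and \ref{thm:generalclt} below.

\begin{proof}[Proof of Corollary \ref{cor:barrier}]
Each limit vanishes only if $w=0$ almost everywhere on $\Omega\times D$. Suppose that this happens for $F_\mu$. By \eqref{eq:J} we have $\E[J(\zeta,z)\,|\,\sF_t]=G(\zeta,z)$, whence
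\[
0=\E[w(z)\,|\,\sF_t]=(\sigma\sigma')(X(z))\sum_{k\ge1}e^{-\theta\pi^2k^2(T-t)}\mu(\varphi_k)\varphi_k(y).
\]
For $t<T$ the series is analytic in $y$. It is not identically zero, because the $\varphi_k$ span a dense subspace of $C_0(\Lambda)$. By continuity, $\sigma\sigma'$ then vanishes almost surely on the interval $X(\bar D)$, which contains $0$. Thus $\sigma(X)\equiv\sigma(0)$.

If $\sigma(0)=0$, then $\sigma\circ X_0\equiv0$. If $\sigma(0)\neq0$, then $X(z)=X^0(z)+\sigma(0)Z(z)$ is a nondegenerate Gaussian variable for $z\in D$, which forces $\sigma$ to be constant. Both cases are excluded, so the limits for $F_\mu$ are positive. For the profile use $d(X(T),\sA)\ge d(F_\mu,\sA)$ with Lebesgue measure $\mu$, together with Theorem \ref{thm:fix}.
\end{proof}

\section{Minimal errors for locally quadratic functionals of white noise}\label{sec:general}

We begin with the conditional law of the noise under a design. For Gaussian measures this is a standard tool of information-based complexity \cite{TWW}.

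\begin{lemma}\label{lem:cond}
Let $\nu$ be a finite stopping time of a design. Let $P$ be the orthogonal projection onto the span of $g_1,\dots,g_\nu$ and $Q=I-P$. There is an $\sA_\nu$-measurable $M$ in the range of $P$ such that, given $\sA_\nu$, the process $(W(f))_{f\in L^2(D)}$ is Gaussian with mean $\langle M,f\rangle$ and covariance $\langle Qf,f'\rangle$. For $\sA_\nu$-measurable $g$, the series $W(g)$ converges in probability to the value of this process at $g$.
\end{lemma}

\begin{proof}
It suffices to treat $\nu=i$, and we use induction, starting from $M=0$ and $Q=I$. Suppose that the conditional law given $\sA_i$ is as stated. The conditional second moment of $W(f)$ is then at most $(1+\|M\|^2)\|f\|^2$. So for $\sA_i$-measurable $g$ the series $W(g)$ converges in conditional mean square to the value at $g$.

If $Qg_{i+1}=0$, the next observation is already known. Otherwise it is equivalent to observing the conditionally standard normal variable $W(e)$, where $e=Qg_{i+1}/\|Qg_{i+1}\|$. Gaussian conditioning replaces $M$ by $M+W(e)e$ and $Q$ by $Q-e\otimes e$.
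\end{proof}

For a real step function $v=\sum_{B\in\cP_m}v_B\one_B$ consider the Hilbert--Schmidt operator
\[
K_v=\sum_{B\in\cP_m}\sum_{j\in L_B}v_B\,\psi(j)\,e_{B,j}\otimes e_{B,j}.
\]
Let $\lambda_1^\pm\ge\lambda_2^\pm\ge\dots$ be the positive eigenvalues of $\pm K_v$, with eigenvectors $e_i^\pm$ taken from the system $(e_{B,j})$. Ties are broken by a fixed enumeration. If there are no such eigenvalues, put $\lambda_i^\pm=0$ and $e_i^\pm=0$. Define
\[
\tau_v(r)=\frac12\sum_{i>r}\big((\lambda_i^+)^2+(\lambda_i^-)^2\big).
\]
Part (i) below is an elementary case of the Weyl-type asymptotics in \cite{Wi}.

\begin{lemma}\label{lem:weyl}
\begin{itemize}
\item[(i)] $r^{1/3}\tau_v(r)\to S(v)^2$ as $r\to\infty$. For all $r\ge1$ we have $\lambda_r^\pm\le C_m\|v\|_\infty r^{-2/3}$ and $r^{1/3}\tau_v(r)\le C_m\|v\|_\infty^2$, where $\|v\|_\infty=\max_B|v_B|$.
\item[(ii)] If $Q$ is an orthogonal projection of codimension at most $r$, then $\frac12\|QK_vQ\|_\HS^2\ge\tau_v(r)$.
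\item[(iii)] If $Q$ is an orthogonal projection that annihilates $p_i=(\lambda_i^+)^{1/2}e_i^+-(\lambda_i^-)^{1/2}e_i^-$ for all $i\le r$, then $\frac12\|QK_vQ\|_\HS^2\le\tau_v(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). The set $\{\psi>1\}=\{\omega^2<2\theta k^2-\theta^2k^4\}$ is bounded and Jordan measurable. Substituting $a=\theta k^2$, we find that its area is
\[
2\theta^{-1/2}\int_0^2(2-a)^{1/2}da=\frac{8\sqrt2}{3\sqrt\theta}.
\]
The lattice $L_B$ has density $|B|/(2\pi)^2$, and $\psi(\omega/\lambda,k/\sqrt\lambda)=\lambda\psi(\omega,k)$. Consequently, as $\lambda\to0$,
\[
\lambda^{3/2}\#\{i:\lambda_i^\pm>\lambda\}\to c_0\int_Dv_\pm^{3/2},\qquad c_0=\frac{2\sqrt2}{3\pi^2\sqrt\theta}.
\]
This means $i^{2/3}\lambda_i^\pm\to c_0^{2/3}\|v_\pm\|_{L^{3/2}(D)}$. The limit follows from $\sum_{i>r}i^{-4/3}\sim3r^{-1/3}$ and $\frac32c_0^{4/3}=c_\theta^2$. The bounds follow by comparison with $v\equiv1$.

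(ii). If $\lambda_{i+r}^\pm>0$, the span of $e_1^\pm,\dots,e_{i+r}^\pm$ meets the range of $Q$ in dimension at least $i$. By the min-max principle, the $i$-th positive eigenvalue of $\pm QK_vQ$ is at least $\lambda_{i+r}^\pm$.

(iii). With $p_i'=(\lambda_i^+)^{1/2}e_i^++(\lambda_i^-)^{1/2}e_i^-$ we have
\[
\lambda_i^+e_i^+\otimes e_i^+-\lambda_i^-e_i^-\otimes e_i^-=\tfrac12(p_i\otimes p_i'+p_i'\otimes p_i).
\]
For $i\le r$ this operator vanishes after multiplication by $Q$ on both sides. The rest of $K_v$ has squared Hilbert--Schmidt norm $2\tau_v(r)$.
\end{proof}

Now let $w$ be real-valued and $K=K_{v^m}$. Consider a stopped design with $\sA=\sA_\nu\supseteq\sC_m$, so that $K$ is $\sA$-measurable. Insert $W(e)=\langle M,e\rangle+W(Qe)$ into the partial sums of $q_m$ and pass to the limit. This gives
\begin{equation}\label{eq:chaos}
q_m-\E[q_m\,|\,\sA]=W(QKM)+U_2,
\end{equation}
where, given $\sA$, the term $U_2$ is the centred Gaussian quadratic form with operator $\frac12QKQ$. The two terms are conditionally orthogonal, so
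\begin{equation}\label{eq:var}
\Var(q_m\,|\,\sA)=\|QKM\|^2+\tfrac12\|QKQ\|_\HS^2.
\end{equation}

\begin{theorem}\label{thm:general}
Let $F$ be locally quadratic with weight $w$. Then the formula of Theorem \ref{thm:fix} holds. If $\cH=\R$, then both formulas of Theorem \ref{thm:ad} hold as well.
\end{theorem}

\begin{proof}
Fix $m$ and $\eps\in(0,1/4)$, and write $v=v^m$. For large $N$ let $n\ge m$ be maximal with $2\cdot8^n\le\eps N$. The remainder $R=F-q_m-\E[F-q_m\,|\,\sG_n]$ satisfies
\begin{equation}\label{eq:rem}
\limsup_{N\to\infty}N^{1/6}\|R\|_2\le(16/\eps)^{1/6}r_m,
\end{equation}
and $|d(F,\sA)-d(q_m,\sA)|\le\|R\|_2$ whenever $\sA\supseteq\sG_n$.

We take limits in the order $N\to\infty$, $m\to\infty$, $\eps\to0$, so that $R$ is negligible. The three claimed constants are continuous functions of $w\in L^2(\Omega\times D;\cH)$. It is therefore enough to obtain them for $q_m$, with $v$ in place of $w$ and up to factors tending to one as $\eps\to0$. All designs below start with a basis of $V_n$. In the lower bounds we put this basis in front of the given design, which adds at most $\eps N$ functionals and cannot increase the error.

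\emph{Fixed designs, lower bound.} Let first $\cH=\R$. Here $P$ is deterministic and $M=\sum_iW(f_i)f_i$ for an orthonormal basis $(f_i)$ of its range. The operator $K$ is $\sC_m$-measurable, $K\Pi_m=0$, and $\Pi_m^\perp M$ is independent of $\sC_m$. Thus $\E\|QKM\|^2=\E\|QKP\|_\HS^2$, and \eqref{eq:var} gives
\[
d(q_m,\sA)^2\ge\tfrac12\E\|QK\|_\HS^2=\frac12\sum_{B,j}\E|v_B|^2\,\psi(j)^2\|Qe_{B,j}\|^2.
\]
Summing over coordinates extends the inequality between the outer terms to general $\cH$. The numbers $1-\|Qe_{B,j}\|^2$ lie in $[0,1]$ and their sum is at most $r=\lfloor(1+\eps)N\rfloor$. So the right-hand side is at least $\tau_{\bar v}(r)$, where $\bar v=(\E|v|^2)^{1/2}$. Lemma \ref{lem:weyl}(i) applies with $S(\bar v)=c_\theta\|\bar v\|_{L^{3/2}(D)}$.

\emph{Fixed designs, upper bound.} Observe the $r=\lfloor(1-\eps)N\rfloor$ waves with the largest values of $\bar v_B\psi(j)$. The unobserved terms $\frac12v_B\psi(j)(W(e_{B,j})^2-1)$ of $q_m$ are orthogonal and have second moments $\frac12\bar v_B^2\psi(j)^2$. Hence $d(q_m,\sA)^2\le\tau_{\bar v}(r)$.

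\emph{Adaptive and sequential designs, lower bounds.} Put $r=\nu+\lfloor\eps N\rfloor$, where $\nu$ is the length of the given design. By \eqref{eq:var} and Lemma \ref{lem:weyl}(ii),
\[
d(q_m,\sA)^2\ge\E\tau_v(r)\ge\E[A_Nr^{-1/3}],\qquad A_N=\inf_{i\ge\lfloor\eps N\rfloor}i^{1/3}\tau_v(i).
\]
Here $A_N$ increases to $S(v)^2$. For $\nu=N$, monotone convergence gives the claim. For $\E\nu\le N$, H\"older's inequality gives
\[
\E A_N^{3/4}\le\big(\E[A_Nr^{-1/3}]\big)^{3/4}(\E r)^{1/4}.
\]
So $d(q_m,\sA)^2\ge(\E A_N^{3/4})^{4/3}((1+\eps)N)^{-1/3}$, and $(\E A_N^{3/4})^{4/3}\to\|S(v)\|_{3/2}^2$.

\emph{Adaptive and sequential designs, upper bounds.} After the basis of $V_n$ has been observed, $v$ is known. For a $\sC_m$-measurable $r$ observe $W(p_1),\dots,W(p_r)$. With the resulting $Q$ and $M$, observe finally $W(QKM)$. By \eqref{eq:chaos} and Lemma \ref{lem:weyl}(iii), the mean squared error for $q_m$ is at most $\E U_2^2\le\E\tau_v(r)$. For $e_N^{\rm ad}$ and $e_N^{\rm seq}$ we choose, respectively,
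\[
r=\lfloor(1-2\eps)N\rfloor,\qquad
r=\Big\lfloor\eps N+(1-3\eps)N\frac{S(v)^{3/2}}{\E S(v)^{3/2}}\Big\rfloor,
\]
with $0/0=0$. Both choices respect the budget for large $N$. By Lemma \ref{lem:weyl}(i) and dominated convergence, $\limsup_NN^{1/3}\E\tau_v(r)$ is at most $(1-2\eps)^{-1/3}\|S(v)\|_2^2$ in the first case and $(1-3\eps)^{-1/3}\|S(v)\|_{3/2}^2$ in the second.
\end{proof}

\begin{theorem}\label{thm:generalclt}
Both assertions of Theorem \ref{thm:clt} hold for every real-valued $F$ that is locally quadratic with weight $w$.
\end{theorem}

\begin{proof}
We keep the notation of the previous proof and write $S=S(w)$. In front of the design of $\hat F_N$ put a basis of $V_n$, followed by the vectors $e_i^\pm$ for $i\le\eps N$. Let $\sA$ be the resulting $\sigma$-algebra. Then
\[
F-\hat F_N=R+b+U,\qquad U=q_m-\E[q_m\,|\,\sA],
\]
with an $\sA$-measurable $b$. Let $u^2=\Var(U\,|\,\sA)$, and let $\kappa$ be the operator norm of $QKQ$. By \eqref{eq:var} and Lemma \ref{lem:weyl},
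\[
u^2\ge\tau:=\tau_v(\lfloor(1+3\eps)N\rfloor),\qquad\kappa\le C_m\|v\|_\infty(\eps N)^{-2/3}.
\]
In view of \eqref{eq:rem} and Lemma \ref{lem:weyl}(i), a diagonal argument provides $m=m_N\to\infty$ and $\eps=\eps_N\to0$, with $n\ge m$, such that
\[
N^{1/6}\|R\|_2\to0,\qquad N^{1/3}\tau\to S^2\ \text{in }L^1(\Omega),\qquad N^{1/6}\kappa\xrightarrow{\PP}0.
\]

Diagonalise $QKQ$ in \eqref{eq:chaos}. Given $\sA$, the variable $U$ has the law of $\sum_j(\beta_j\cN_j+\frac12\kappa_j(\cN_j^2-1))$, with independent standard normal $\cN_j$ and $|\kappa_j|\le\kappa$. For real $y$ with $|y|\kappa\le1/2$ it follows that
\begin{align}
\log\E[e^{iyU}\,|\,\sA]&=-\frac12\sum_j\Big(\log(1-iy\kappa_j)+iy\kappa_j+\frac{y^2\beta_j^2}{1-iy\kappa_j}\Big)\notag\\
&=-\tfrac12y^2u^2\big(1+O(|y|\kappa)\big).\label{eq:cf}
\end{align}

(i). On $\{S>0\}$ we have $\kappa/u\to0$ in probability. By \eqref{eq:cf}, the conditional distribution function of $U/u$ then converges uniformly to the standard normal one, in probability on this event. Among intervals of a given length, the centred one has the largest Gaussian measure. Since $N^{1/6}u\ge S-o_\PP(1)$, for $a'>a$ we obtain
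\[
\PP\big(N^{1/6}|b+U|\le a'\,\big|\,\sA\big)\le\PP\big(S|\cN|\le a'\,\big|\,\sF_T\big)+o_\PP(1).
\]
On $\{S=0\}$ this inequality is trivial. Take expectations, use $N^{1/6}\|R\|_2\to0$ and let $a'\downarrow a$.

(ii). The hypothesis gives $N^{1/3}(\E b^2+\E u^2)\to\E S^2$. Since $u^2\ge\tau$ and $N^{1/3}\tau\to S^2$ in $L^1(\Omega)$, this forces $N^{1/3}\E b^2\to0$ and $N^{1/3}u^2\to S^2$ in $L^1(\Omega)$. By \eqref{eq:cf},
\[
\E\big[e^{iyN^{1/6}U}\,\big|\,\sA\big]\xrightarrow{\PP}e^{-y^2S^2/2}.
\]
Let $\Psi$ be bounded and $\sF_T$-measurable. Then $\E[\Psi\,|\,\sC_n]\to\Psi$ in $L^1(\Omega)$ and $\sC_n\subseteq\sA$. We conclude that $\E[\Psi e^{iyN^{1/6}(F-\hat F_N)}]\to\E[\Psi e^{-y^2S^2/2}]$, which is the asserted stable convergence.
\end{proof}

\end{document}
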